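# Convergence of the Time-Dependent Correlation Theory for the Scattering of ³He Atoms from ⁴He Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

The microscopic theory of atom scattering from helium films lets the one- and two-body correlations of a Jastrow–Feenberg ground state depend on time, and omits all others. We admit time-dependent correlations between the impurity and $n$ host atoms. We prove that the reflection amplitude converges to the exact amplitude of the same ground-state model, which contains all multi-phonon processes.

At energy resolution $\gamma$ the error falls off like $\exp(-c\gamma\sqrt n)$. The constant $c$ depends neither on the number of atoms nor on the direction of incidence. The ground state may have pair and triplet correlations of any strength; we assume a hard core, a finite range and a bounded activity. No expansion in the density or the coupling is made.

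It follows that the limit $n\to\infty$ commutes with the thermodynamic limit, and that the amplitude is recovered at almost every sharp energy. Each level of the theory also carries an error bar that can be computed from ground-state distribution functions.

## I. INTRODUCTION

The reflectivity of liquid ⁴He has been measured for ⁴He, ³He and hydrogen atoms [1–4]. An incident atom is reflected elastically with probability $|R|^2$, reflected inelastically with probability $r_{\rm inel}$, or adsorbed with probability $s$, so that

$$|R|^2+r_{\rm inel}+s=1. \tag{1.1}$$

Krotscheck and Zillich [5] calculated $R$ for ³He atoms on adsorbed films, using the impurity theory of Ref. [6]. They found that the coupling to film excitations controls the reflectivity, and that impurity resonances make it depend on the direction of incidence. Their wave function has time-dependent correlations between the impurity and one host atom, and their self-energy describes the emission of one phonon.

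The method has also been applied to ⁴He projectiles [7] and extended to inelastic currents [8]. Time-dependent triplet correlations have recently been included for impurities in the bulk liquid [9]. We know of no published error estimate for any of these truncations. The question is not a formal one: the damping found in Ref. [5] is strong, and there is no small parameter.

Two other lines of work bear on it. Clougherty and Kohn [10] solved a sticking model at arbitrary coupling, but within the space of zero and one phonon. Lawrence and Yamauchi [11] bound the error of a scattering amplitude by the residual of a trial function. Their constant involves the size of the exact scattering state, for which no general bound is available.

We consider the full sequence of theories whose first member is the ansatz of Ref. [5]. For the ground states specified in Sec. II we obtain the following results.

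1. The error at level $n$ decreases exponentially in $\sqrt n$ at any fixed energy resolution, uniformly in the particle number and the direction of incidence.
2. If the resolution is sharpened slowly with $n$, the amplitudes converge to the exact $R$ at almost every real energy. This remains true in the thermodynamic limit.
3. A computable error bar, with a constant independent of the interactions, can be made to shrink at the same rate.

Several of our tools are known. Sums over particle subsets and the associated hierarchies are standard for interacting Brownian particles [12,13], where few-body functions have also been shown to be dense in certain infinite-volume energy forms [14]. We use a Ruelle-type bound [15], a Combes–Thomas estimate [16], rational approximation with one multiple pole [17], and a variational identity of the Kohn–Kato type [18]. What we add is a bound on the attachment of further atoms to a cluster, which holds in spite of the hard core, and its conversion into a convergence rate inside the continuum.

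Section II defines the theory and states the main estimate. Section III contains the proof. Section IV applies it to the reflection coefficient, and Sec. V lists what remains open.

## II. MICROSCOPIC THEORY

We use units $\hbar=2m_3=1$. The impurity coordinate is $\mathbf r_0$. We write $D_0=\nabla_0$ and $D_i=\sqrt{m_3/m_4}\,\nabla_i$ for the host atoms, and collect these gradients in $D$.

### A. The Background Liquid

The host consists of $N$ bosons in a box that is periodic in $x$ and $y$. Its ground state has the Jastrow–Feenberg form [19]

$$\Psi_N=\exp\frac12\Big[\sum_i u_1(\mathbf r_i)+\sum_{i<j}u_2(\mathbf r_i,\mathbf r_j)+\sum_{i<j<l}u_3(\mathbf r_i,\mathbf r_j,\mathbf r_l)\Big]. \tag{2.1}$$

The correlation functions are invariant under translations parallel to the substrate. Let $Z_M=\int\Psi_M^2$ be the norm of the same expression for $M$ atoms, with $Z_0=1$. We assume the following, with lengths $0<a<b$ and box periods larger than $2b$.

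1. The factor $e^{u_1/2}$ is bounded and Lipschitz continuous, and vanishes outside a slab $0<z<z_1$.
2. The factor $e^{u_2/2}$ is bounded and Lipschitz continuous. It vanishes at separations up to $a$ and equals 1 beyond $b$.
3. The function $u_3$ is bounded and Lipschitz continuous, and vanishes unless all three separations are below $b$.
4. The activity is bounded: $MZ_{M-1}\le\xi Z_M$ for $1\le M\le N$.

The last condition says that there is room to insert an atom. For example, let $e^{u_2}$ have a positive lower bound at separations beyond some $a'>a$. Let $e^{u_1}$ have one on a region of volume $vN$, with $v>4\pi a'^3/3$. Any $M-1$ atoms then leave a volume of at least $(v-4\pi a'^3/3)N$ in which an added atom has a weight bounded below, and condition 4 follows. For $a'=2$ Å this requires $v>34$ Å$^3$; liquid helium has about 46 Å$^3$ per atom.

### B. The Static Impurity Atom

For the impurity together with $m$ host atoms we define

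$$\Phi_m=\exp\frac12\Big[u_1^I(z_0)+\sum_{i\le m}u_2^I(\mathbf r_0,\mathbf r_i)+\sum_{i<j\le m}u_3^I(\mathbf r_0,\mathbf r_i,\mathbf r_j)\Big]\Psi_m . \tag{2.2}$$

The functions $u_2^I$ and $u_3^I$ obey conditions 2 and 3. The factor $\Phi_0=e^{u_1^I/2}$ is continuous and positive for $z_0>0$.

We treat $\Phi_N$ as the exact ground state, with energy $E^I_{N+1}$. Writing states as $\psi\,\Phi_N$, the scalar product and the excitation energy are

$$(g,\psi)=\frac1{Z_N}\int\Phi_N^2\,\bar g\,\psi,\qquad {\cal E}(g,\psi)=\frac1{Z_N}\int\Phi_N^2\,D\bar g\cdot D\psi . \tag{2.3}$$

We close this form starting from Lipschitz functions that are symmetric in the host atoms and compactly supported in $\mathbf r_0$. It defines a self-adjoint operator ${\cal L}\ge0$, and

$$H-E^I_{N+1}=\Phi_N\,{\cal L}\,\Phi_N^{-1}. \tag{2.4}$$

Throughout, *exact* refers to this $(N+1)$-body Hamiltonian. If $\Phi_N$ is the ground state of a given microscopic Hamiltonian, then $H$ is that Hamiltonian. Otherwise the two differ by the fluctuating part of the local energy, and that ground-state error is not our subject.

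### C. Impurity dynamics

For a function $f$ of $\mathbf r_0$ and, symmetrically, of $m$ host atoms, let

$$Kf=\sum_{|S|=m}f(\mathbf r_0;\mathbf r_S), \tag{2.5}$$

where $S$ runs over the subsets of $\{1,\dots,N\}$. We set $Kf=0$ for $m>N$.

At *level* $n$ the time-dependent wave function is proportional to $e^{\delta U(t)/2}\Phi_N$, with

$$\delta U=\sum_{m=0}^nKf_m . \tag{2.6}$$

Let ${\cal V}_n$ be the closure of these functions in the norm $({\cal E}(\psi,\psi)+\|\psi\|^2)^{1/2}$. For small amplitudes, a complex frequency $\zeta\notin[0,\infty)$ and a source $F(\mathbf r_0)$, stationarity of the action gives

$${\cal E}(g,\psi_n)-\zeta(g,\psi_n)=(g,F)\qquad\text{for all }g\in{\cal V}_n, \tag{2.7}$$

with $\psi_n\in{\cal V}_n$. The level-$n$ and the exact Green's functions are

$$G_n(\zeta)=(F,\psi_n),\qquad G(\zeta)=\big(F,({\cal L}-\zeta)^{-1}F\big). \tag{2.8}$$

Level 0 is the static Hartree theory. Level 1 is the ansatz of Refs. [5,6]. Their working formulas simplify the level-1 equations further and lead to Feynman phonons in the energy denominator; we keep Eq. (2.7) as it stands. Level 2 admits the triplet fluctuations considered for the bulk in Ref. [9].

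We normalize the source so that $\|F\|\le1$ and $\int\Phi_0^2|F|^2\le1$. Let $d(\zeta)$ be the distance from $\zeta$ to $[0,\infty)$, and take the square root with positive real part. Our main result is the following.

*There is an energy $\Lambda$, depending only on $a$, $b$, $\xi$, the mass ratio, and the bounds and Lipschitz constants in conditions 1–3, such that for every $N$, every $n\ge1$ and every $\zeta\notin[0,\infty)$,*

$$\boxed{\;|G(\zeta)-G_n(\zeta)|\le\frac{100}{d(\zeta)}\,e^{-2t},\qquad t=\frac{n\,{\rm Re}\sqrt{-\zeta}}{\sqrt{\Lambda n+4|\zeta|}}\;} \tag{2.9}$$

## III. CONVERGENCE OF THE CORRELATION EXPANSION

The proof has two main steps. Far below the spectrum, at energies of order $-n$, a cluster expansion gives the response with an error exponentially small in $n$. A suitable superposition of these responses then reproduces the response at $\zeta$. We use no powers of ${\cal L}$, whose expectation values generally diverge for hard cores.

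The letter $C$ denotes constants that depend only on the quantities listed above Eq. (2.9).

### A. Ground state

Call a configuration *allowed* if the host atoms are more than $a$ apart; all others have zero weight. In an allowed configuration, a ball of radius $b$ contains at most $(1+2b/a)^3$ host atoms. Each particle therefore enters a bounded number of nontrivial correlation factors.

For an isolated cluster of the impurity and $m$ atoms we use the norm

$$\|f\|_m^2=\frac1{m!}\int\Phi_m^2|f|^2 . \tag{3.1}$$

Let ${\cal L}_m\ge0$ be the operator of the form $\|Df\|_m^2$, closed as in Sec. II B.

The function $\Phi_N^2$ is the product of $\Phi_m^2$, of $\Psi_{N-m}^2$ for the remaining atoms, and of the factors that connect the two groups. The connecting factors are bounded by $C^{m+1}$. With condition 4, the distribution functions satisfy

$$\rho_m\equiv\frac{N!}{(N-m)!\,Z_N}\int\Phi_N^2\,d^3r_{m+1}\cdots d^3r_N\le C^{m+1}\Phi_m^2 . \tag{3.2}$$

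To control the sum (2.5) we need a measure of the extent of a cluster. Let $\ell(S)$ be the length of the shortest polygonal path that starts at $\mathbf r_0$ and visits all atoms of $S$. Put $w(S)=e^{\ell(S)/b}$, with $w=1$ for the empty set. This weight has three properties.

First, each point meets at most two segments of a path, so $|\nabla_i\ell|\le2$ almost everywhere. Hence

$$|Dw|^2\le A\,(m+1)\,w^2,\qquad A=\frac4{b^2}\max(1,m_3/m_4). \tag{3.3}$$

Second, adding an atom within a distance $b$ of a cluster point lengthens the path by at most $2b$. It therefore multiplies $w$ by at most $e^2$.

Third, the hard core implies $\sum_je^{-2|\mathbf r-\mathbf r_j|/b}\le C$ for every point $\mathbf r$. Replacing the sum over sets by a sum over all paths, we obtain in every allowed configuration

$$\sum_{|S|=m}w(S)^{-2}\le C^m . \tag{3.4}$$

By the Schwarz inequality, $|Kf|^2\le C^m\sum_Sw(S)^2|f(S)|^2$. Averaging with Eq. (3.2) gives

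$$\|Kf\|\le C^{m+1}\,\|wf\|_m , \tag{3.5}$$

uniformly in $N$.

### B. Cluster equations

Write $u_{ij}$ and $u_{ijl}$ for the pair and triplet functions, with the impurity versions understood when an index is 0. Let $S_0=S\cup\{0\}$. Two operators attach one or two further atoms to a cluster:

$$(B_1f)(S)=\sum_{j\in S}\ \sum_{i\in S_0\setminus\{j\}}D_i\Big[u_{ij}+\sum_{l\in S_0\setminus\{i,j\}}u_{ijl}\Big]\cdot D_if(S\setminus\{j\}), \tag{3.6}$$

$$(B_2f)(S)=\sum_{\{j,l\}\subset S}\ \sum_{i\in S_0\setminus\{j,l\}}D_iu_{ijl}\cdot D_if(S\setminus\{j,l\}). \tag{3.7}$$

For a function $f$ of $m$ host atoms and $q=1,2$, they obey

$$\|w\,B_qf\|_{m+q}\le C\sqrt{m+1}\ \|w\,Df\|_m . \tag{3.8}$$

To prove this, let $T$ be the set of $q$ added atoms in a given term. The term vanishes unless $T$ lies within a distance $b$ of particle $i$. In an allowed configuration at most $C(m+1)$ pairs $(T,i)$ contribute.

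The coefficient $D_iu_{ij}$ is singular at the core. However, $\Phi_{m+q}$ contains the factor $e^{u_{ij}/2}$, and $e^{u_{ij}/2}D_iu_{ij}=2D_ie^{u_{ij}/2}$ is bounded. Each coefficient multiplied by $\Phi_{m+q}(S)$ is therefore at most $C\Phi_m(S\setminus T)$. The Schwarz inequality and the second property of $w$ now give

$$\big[\Phi_{m+q}^2w^2|B_qf|^2\big](S)\le C(m+1)\sum_{T,i}{\bf 1}_{T,i}\,\big[\Phi_m^2w^2|D_if|^2\big](S\setminus T),$$

where ${\bf 1}_{T,i}$ expresses the distance condition. Integration over the added atoms yields at most $(4\pi b^3/3)^q$. The number $\binom{m+q}{q}$ of sets $T$ converts the normalization $1/(m+q)!$ into $1/(m!\,q!)$. This proves Eq. (3.8). The same argument applies with $w$ replaced by 1.

Next, if $f$ is in the domain of ${\cal L}_m$, then $Kf$ is in the domain of ${\cal L}$, and

$${\cal L}\,Kf=K{\cal L}_mf-KB_1f-KB_2f . \tag{3.9}$$

Indeed, Eq. (3.2) shows that $Kf$ is in the form domain of ${\cal L}$. Fix $S$ and write $\Phi_N^2=\Phi_m^2(S)\,\Theta_S$. The factor $\Theta_S$ is Lipschitz continuous. For a Lipschitz test function $g$,

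$$\Phi_N^2\,D\bar g\cdot Df(S)=\Phi_m^2\,D(\Theta_S\bar g)\cdot Df(S)-\Phi_N^2\,\bar g\;D\ln\Theta_S\cdot Df(S). \tag{3.10}$$

Integrating $\Theta_Sg$ over the atoms outside $S$ produces an admissible test function for ${\cal L}_m$. After summation over $S$, the first term therefore gives $(g,K{\cal L}_mf)$. The second term contains the gradients of exactly those correlations that join $S_0$ to one or two outside atoms. Collecting these atoms with $S$ gives $-(g,KB_1f+KB_2f)$. No boundary term arises at the cores, and Eq. (3.9) follows.

### C. Virtual excitations

We first solve $({\cal L}+\lambda)\psi=F$ for large ${\rm Re}\,\lambda$. Define the cluster functions recursively by

$$({\cal L}_0+\lambda)f_0=F,\qquad({\cal L}_m+\lambda)f_m=B_1f_{m-1}+B_2f_{m-2}, \tag{3.11}$$

with $f_{-1}=0$. The sum $\psi_\lambda=\sum_{m\le n}Kf_m$ lies in ${\cal V}_n$ and in the domain of ${\cal L}$. By Eq. (3.9) the terms telescope:

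$$({\cal L}+\lambda)\psi_\lambda=F-e_\lambda,\qquad e_\lambda=KB_1f_n+KB_2f_{n-1}+KB_2f_n . \tag{3.12}$$

To estimate $e_\lambda$, consider an equation $({\cal L}_m+\lambda)f=J$. Take its scalar product with $w^2f$ and keep the real part. The weight is first cut off at a large constant, which is removed at the end. By Eq. (3.3),

$$\|wDf\|_m^2+{\rm Re}\,\lambda\,\|wf\|_m^2\le\|wJ\|_m\|wf\|_m+2\sqrt{A(m+1)}\,\|wDf\|_m\|wf\|_m .$$

If ${\rm Re}\,\lambda\ge4A(m+1)$, the last term is at most half of the left side. In that case

$$\big(\|wDf\|_m^2+{\rm Re}\,\lambda\,\|wf\|_m^2\big)^{1/2}\le\frac{2\,\|wJ\|_m}{\sqrt{{\rm Re}\,\lambda}} . \tag{3.13}$$

Let $\eta_m$ be the left side of Eq. (3.13) for $f=f_m$. Suppose that ${\rm Re}\,\lambda\ge\Lambda n/2$, with $\Lambda\ge16A$. For $1\le m\le n$, the factor $\sqrt{m+1}$ in Eq. (3.8) is then compensated by $\sqrt{{\rm Re}\,\lambda}$:

$$\eta_0\le\frac C{\sqrt{\Lambda n}},\qquad\eta_m\le\frac{\theta^2}2(\eta_{m-1}+\eta_{m-2}),\qquad\theta^2=\frac C{\sqrt\Lambda}. \tag{3.14}$$

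For $\theta\le1$, induction gives $\eta_m\le\theta^m\eta_0$. Equations (3.5) and (3.8) then yield

$$\|e_\lambda\|\le C^n\sqrt n\,(\eta_n+\eta_{n-1})\le C^n\,\theta^{n-1}\Lambda^{-1/2}\le(C\theta)^n .$$

None of the constants $C$ depends on $\Lambda$. We now fix $\Lambda$ so large that $\theta\le1$ and $C\theta\le1/33$, and obtain

$$\|e_\lambda\|\le33^{-n}\qquad\text{for }{\rm Re}\,\lambda\ge\Lambda n/2 . \tag{3.15}$$

The strength of the correlations thus enters only through the value of $\Lambda$.

### D. Real excitations

We now construct a function $\tilde\psi\in{\cal V}_n$ in the domain of ${\cal L}$ such that

$$\|F-({\cal L}-\zeta)\tilde\psi\|\le7e^{-t}, \tag{3.16}$$

with $t$ as in Eq. (2.9). For $t<1$ the choice $\tilde\psi=0$ suffices, so let $t\ge1$.

Put $\lambda_0=\Lambda n+4|\zeta|$ and $\kappa=\sqrt{-\zeta}$. With the Chebyshev polynomial $T_n$, define

$$\tau(x)=\frac{\lambda_0-x}{\lambda_0+x},\qquad p(x)=\frac{T_n(\tau(x))}{T_n(\tau(\zeta))},\qquad h(x)=\frac{1-p(x)}{x-\zeta}. \tag{3.17}$$

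For $x\ge0$ we have $|\tau(x)|\le1$, and hence $|T_n(\tau(x))|\le1$.

At the point $\zeta$, we have $\tau(\zeta)=(Q+Q^{-1})/2$ with $Q=(1+y)/(1-y)$ and $y=\kappa/\sqrt{\lambda_0}$. Since $|y|\le1/2$,

$$\ln|Q|={\rm artanh}\,\frac{2\,{\rm Re}\,y}{1+|y|^2}\ge{\rm Re}\,y .$$

It follows that $|T_n(\tau(\zeta))|=|Q^n+Q^{-n}|/2\ge\sinh t$, and therefore

$$\|p({\cal L})F\|\le1/\sinh t . \tag{3.18}$$

The rational function $h$ vanishes at infinity and has its only pole at $-\lambda_0$. Let $\Gamma$ be the circle $|\sigma+\lambda_0|=\lambda_0/2$, traversed counterclockwise. For $x\ge0$,

$$h(x)=\frac1{2\pi i}\oint_\Gamma\frac{h(\sigma)}{x-\sigma}\,d\sigma . \tag{3.19}$$

On $\Gamma$ we have $|\tau(\sigma)|\le5$, so $|T_n(\tau(\sigma))|\le(5+\sqrt{26})^n<11^n$. We also have $|\sigma-\zeta|\ge\lambda_0/4$ and $|T_n(\tau(\zeta))|>1$. Consequently

$$\frac1{2\pi}\oint_\Gamma|h(\sigma)|\,|d\sigma|\le4\cdot11^n . \tag{3.20}$$

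Every $\sigma\in\Gamma$ satisfies ${\rm Re}(-\sigma)\ge\lambda_0/2\ge\Lambda n/2$, so the cluster solutions of Sec. III C are available there. We set

$$\tilde\psi=\frac1{2\pi i}\oint_\Gamma h(\sigma)\,\psi_{-\sigma}\,d\sigma . \tag{3.21}$$

This is a linear superposition of level-$n$ functions, continuous in $\sigma$ in the graph norm of ${\cal L}$. It is therefore again of level $n$ and in the domain of ${\cal L}$. Equations (3.12) and (3.19) give

$$F-({\cal L}-\zeta)\tilde\psi=p({\cal L})F+\frac1{2\pi i}\oint_\Gamma h(\sigma)\,\frac{{\cal L}-\zeta}{{\cal L}-\sigma}\,e_{-\sigma}\,d\sigma . \tag{3.22}$$

The operator under the integral has norm at most 1, because $|x-\zeta|\le x+\lambda_0/4$ and $|x-\sigma|\ge x+\lambda_0/2$ for $x\ge0$. By Eqs. (3.15), (3.18) and (3.20), the norm of (3.22) is at most

$$\frac1{\sinh t}+4\cdot3^{-n}.$$

Since $1\le t\le n/2$, this is below $7e^{-t}$, which proves Eq. (3.16).

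### E. Error of the Green's function

Let $\tilde\psi$ and $\tilde\psi'$ be any two functions of ${\cal V}_n$ in the domain of ${\cal L}$. Their residuals at $\zeta$ and $\bar\zeta$ are

$$r=F-({\cal L}-\zeta)\tilde\psi,\qquad r'=F-({\cal L}-\bar\zeta)\tilde\psi' .$$

Substituting these expressions into Eq. (2.8) gives the identity

$$G(\zeta)=\tilde G+\big(r',({\cal L}-\zeta)^{-1}r\big),\qquad\tilde G=(F,\tilde\psi)+(\tilde\psi',r). \tag{3.23}$$

Hence

$$|G(\zeta)-\tilde G|\le\frac{\|r\|\,\|r'\|}{d(\zeta)} . \tag{3.24}$$

Let $P_n$ project onto the $L^2$ closure of ${\cal V}_n$. The form ${\cal E}$, restricted to ${\cal V}_n$, defines a self-adjoint operator ${\cal L}^{(n)}\ge0$ on that space, and Eq. (2.7) is its resolvent equation. Both trial functions lie in its domain, where ${\cal L}^{(n)}$ acts as $P_n{\cal L}$.

Equation (3.23) therefore also holds for $G_n$, with the same $\tilde G$ and with residuals $P_nr$ and $P_nr'$. Thus $G_n$ obeys the bound (3.24) as well, and

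$$|G-G_n|\le\frac{2\,\|r\|\,\|r'\|}{d(\zeta)} .$$

Choosing the functions of Sec. III D for $\zeta$ and $\bar\zeta$ gives $|G-G_n|\le98\,e^{-2t}/d(\zeta)$. This proves Eq. (2.9).

The planar geometry has played no role in this section. The estimate applies equally to an impurity in a periodic bulk sample or in a droplet.

## IV. SCATTERING STATES

### A. Reflection coefficient

Above the height $z_c=z_1+b$ the impurity is not correlated with the host. There it moves in the static potential

$$U(z)=\mu^I+\Phi_0''(z)/\Phi_0(z),$$

where $\mu^I$ is the impurity chemical potential. We assume that $U$ is integrable on $(z_c,\infty)$, which admits the van der Waals tails of the film and the substrate. An incident atom with wave vector $(\mathbf k_\|,k_\perp)$ has the excitation energy

$$\omega=k_\perp^2+k_\|^2-\mu^I .$$

Let $j(z)$ solve $-j''+Uj=k_\perp^2j$, with $j\sim e^{ik_\perp z}$ at infinity. Choose a real, normalized function $\chi(z)$ with compact support above $z_c$, such that $c_\chi=\int\chi j\,dz\neq0$. Any sufficiently narrow bump will do, since $j$ has no zeros. For a box of area ${\cal A}$ we take the source

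$$F=\frac{\chi(z_0)\,e^{i\mathbf k_\|\cdot\mathbf r_0}}{\sqrt{\cal A}\;\Phi_0(z_0)} . \tag{4.1}$$

Both norms of $F$ in Sec. II C equal 1, whatever $\mathbf k_\|$ is.

Above $z_c$, the component of the response that leaves the film in its ground state obeys the one-body equation with source $\chi$. Its outgoing solution at $\zeta=\omega+i0$ is

$$\frac i{2k_\perp}\Big[\int\bar j(z_<)\,j(z_>)\,\chi(z')\,dz'+R\,c_\chi\,j(z)\Big].$$

Between the film and the source this is proportional to $\bar j+Rj$, so $R$ is the elastic reflection amplitude. Projecting on $\chi$, we find

$$R=\frac{2k_\perp}{i\,c_\chi^2}\,\big[G(\omega+i0)-G_{\rm out}\big],\qquad G_{\rm out}=\frac i{2k_\perp}\iint\chi(z)\,\bar j(z_<)\,j(z_>)\,\chi(z')\,dz\,dz' . \tag{4.2}$$

The boundary value exists for almost every $\omega$, since $G$ is the Stieltjes transform of a finite measure.

The function $G(\omega+i\gamma)$ is the Lorentzian average of $G$ over real energies, with half-width $\gamma$. We define the amplitude at resolution $\gamma$, written $R(\gamma)$, by inserting it in Eq. (4.2). The level-$n$ amplitude $R_n(\gamma)$ is defined in the same way from $G_n$.

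For $\zeta=\omega+i\gamma$ we have $d(\zeta)\ge\gamma$ and ${\rm Re}\sqrt{-\zeta}\ge\gamma/(2\sqrt{|\zeta|})$. Equation (2.9) becomes

$$|R(\gamma)-R_n(\gamma)|\le\frac{200\,k_\perp}{\gamma\,|c_\chi|^2}\,\exp\Big[-\frac{n\gamma}{\sqrt{|\zeta|\,(\Lambda n+4|\zeta|)}}\Big]. \tag{4.3}$$

For large $n$ the exponent behaves as $-\gamma\sqrt{n/(\Lambda|\zeta|)}$. The parallel momentum enters only through the total energy. The bound holds on and off impurity resonances, on both sides of the roton threshold, and for any number of open channels.

### B. Sharp energies and large films

Let the resolution shrink with the level, as $\gamma_n=(\ln n)^2/\sqrt n$. The right side of Eq. (4.3) then tends to zero faster than any power of $n$. Since $R(\gamma)\to R$ wherever the boundary value exists, we obtain, for each $\mathbf k_\|$,

$$\lim_{n\to\infty}R_n(\gamma_n)=R\qquad\text{for almost every }k_\perp . \tag{4.4}$$

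Irreversible sticking requires the limit $N\to\infty$ to be taken before $\gamma\to0$ [10]. Consider a sequence of films with common constants in conditions 1–4, a common exterior potential and chemical potential, and parallel momenta that converge to $\mathbf k_\|$.

The functions $G$ and $G_n$ are analytic and bounded by $1/d(\zeta)$. By Montel's theorem and a diagonal argument, all of them converge along a subsequence. Because $\Lambda$ is independent of $N$, the limits obey Eq. (2.9). The limit of $G$ is again the Stieltjes transform of a finite measure, so Eqs. (4.3) and (4.4) hold for the infinite film.

If every $G_n$ has a thermodynamic limit, Eq. (2.9) shows that $G$ has one too, and that the limits $N\to\infty$ and $n\to\infty$ commute. By Eq. (1.1), the sequence $1-|R_n(\gamma_n)|^2$ then converges almost everywhere to the exact total loss $s+r_{\rm inel}$.

### C. Error bars

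Our value of $\Lambda$ results from crude packing estimates and is not suited to numerical use. An actual calculation can use Eq. (3.24), which does not contain $\Lambda$. With $\tilde R$ obtained by inserting $\tilde G$ in Eq. (4.2),

$$|R(\gamma)-\tilde R|\le\frac{2k_\perp}{\gamma\,|c_\chi|^2}\,\|r\|\,\|r'\| . \tag{4.5}$$

By Eq. (3.9), the residual of a level-$n$ trial function is of level $n+2$. Its norm is an integral over the ground-state distribution functions $\rho_m$ with $m\le2n+4$. Equation (3.16) guarantees that minimizing the two residuals reduces the error bar at the rate (4.3).

This gives a test for the directional structure reported in Ref. [5]. If the values of $|\tilde R|$ at equal $k_\perp$ and different $\mathbf k_\|$ differ by more than the sum of their error bars, then the exact reflectivities at that resolution differ as well.

## V. SUMMARY

We have shown that the ansatz of Ref. [5] is the first member of a convergent sequence. Admitting correlations between the impurity and $n$ host atoms reproduces the exact reflection amplitude with an error that is exponentially small in $\gamma\sqrt n$. The estimate is uniform in the size of the film and in the direction of incidence. It allows hard cores, triplet correlations and strong damping.

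The result has definite limits. It controls the truncation of the dynamics for a given Jastrow–Feenberg ground state, not the error of that ground state. It does not cover the further simplifications that lead to the Feynman-phonon self-energy. The range $b$ is arbitrary but finite, so the long-ranged tails of optimized correlation functions, which govern phonons and ripplons at the longest wavelengths, are excluded. At sharp energies we prove convergence but no rate, and we do not claim that the power $\sqrt n$ is optimal. We have performed no numerical calculations; the size of the error bar (4.5) at the first two levels remains to be evaluated for realistic films.
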